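# Change domain estimation for a stochastic heat equation by an exchange argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a stochastic heat equation on $(0,1)^d$ whose diffusivity takes one value on an unknown set and another on its complement. Tiepner and Trottner estimate this set from local measurements on a $\delta$-grid. They obtain the rate $\delta^\beta$ when the interface meets $O(\delta^{\beta-d})$ tiles and, by a separate argument, perfect identification when it meets none. We give a short, self-contained proof of both theorems. With exponentially high probability, every tile away from the interface reveals its own diffusivity to a fixed accuracy. On this event it suffices to compare the estimator with one competitor, tile by tile. No empirical process bound, Malliavin calculus or martingale coupling is needed. The proof also gives the rate for all $\beta\in(0,d]$ and removes the restriction on the number of candidate sets from the identification theorem.

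## 1 Introduction

A notable feature of statistics for stochastic partial differential equations (SPDEs) is that a small spatial window can carry a great deal of information about the coefficients. In this paper we use this feature to simplify the analysis of change estimation for the equation

$$
dX(t)=\nabla\cdot\vartheta^0\nabla X(t)\,dt+dW(t),\qquad \vartheta^0=\vartheta^0_-\mathbf 1_{\Lambda^0_-}+\vartheta^0_+\mathbf 1_{\Lambda^0_+}, \tag{1.1}
$$

on $\Lambda=(0,1)^d$, $d\ge2$. The two diffusivities and the partition $[0,1]^d=\Lambda^0_-\cup\Lambda^0_+$ are unknown, and the aim is to recover $\Lambda^0_+$. The regression analogue is the reconstruction of a binary image from noisy pixels, cf. [4, 8].

The data are *local measurements* at resolution $\delta$. These were introduced by Altmeyer and Reiß [1], whose augmented maximum likelihood estimator recovers a smooth diffusivity at a point from a single window. Multiple windows are studied in [2]. Reiß, Strauch and Trottner [11] treat a jump of the diffusivity in dimension one.

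The model (1.1), the estimators and the theorems we reprove are due to Tiepner and Trottner [12]. Let $\mathcal B$ index the grid tiles whose interiors meet the interface. Their first main result [12, Theorem 3.8] states that a likelihood-based estimator $\widehat\Lambda_+$ satisfies, for $\beta\in(0,1]$,

$$
|\mathcal B|\le c\,\delta^{\beta-d}\quad\Longrightarrow\quad \mathbb E\big[\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda^0_+)\big]\le C\delta^\beta. \tag{1.2}
$$

Their proof bounds an empirical process uniformly over all parameters. It uses a variance bound and two-sided bounds on the expected Fisher information of every tile, both adapted from [11].

Their second main result [12, Theorem 3.16] gives perfect identification by a modified estimator when $\mathcal B=\varnothing$ and there are polynomially many candidate sets. That proof further requires a Bernstein inequality derived by Malliavin calculus, a Dambis–Dubins–Schwarz coupling, an expansion of the profiled contrast and a series of union bounds over the candidates.

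Our approach can be described in a few lines. The contrast is a sum of parabolas, one for each tile. On a tile of constant diffusivity, the parabola is very likely to be steep and to peak near the true value (Lemma 3.3). Now exchange the estimated set for the true tiling, keep each estimated diffusivity if it is nearly right, and reset it to the truth otherwise. Away from the interface, no correctly labelled tile loses and every mislabelled tile gains at least a multiple of $\delta^{-2}$. A tile on the interface loses $O(\delta^{-2})$ on average. Since the estimator is a maximizer, the losses must cover the gains (Lemma 3.4). This gives

$$
\mathbb E\big[\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda^0_+)\big]\lesssim\delta^d|\mathcal B|+e^{-a/\delta^2}
$$

for some $a>0$, which implies (1.2). For $\mathcal B=\varnothing$, the same comparison shows that the unmodified estimator already identifies the domain. Neither the dependence between tiles nor the size of the candidate family enters.

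Several ingredients are known. The spectral moment bounds appear in [11, 12] and are reproved here. Lemma 3.3 combines the usual Laplace transform bound for weighted $\chi^2$ sums, cf. [6], with the usual exponential bound for martingale ratios, cf. [9]. That least squares classifies all units correctly when each unit is highly informative is familiar from grouped panel data [3]. In Section 3.2 we locate the fitted values by a standard $k$-means cost comparison, as in the proof of [10, Proposition 1]. Our contribution is the exchange in Lemma 3.4 and the reduction of both theorems to a one-tile estimate.

**Outline.** Section 2 fixes the model. Section 3 contains the main results with complete proofs. Section 4 applies them to two shape constraints, and Section 5 concludes. Two corollaries on the diffusivities are proved in Section 6.

**Notation.** The horizon $T>0$ is fixed, $n=\delta^{-1}\in\mathbb N$ and $[n]=\{1,\dots,n\}$. We write $\boldsymbol\lambda$ for Lebesgue measure, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2$ inner products and norms. Closures and boundaries are relative to $[0,1]^d$. The constant $a$ and the constants implicit in $\lesssim$ depend only on $d$, $T$ and the numbers $\underline\vartheta,\overline\vartheta,\underline\eta$ introduced below.

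## 2 Setup

### 2.1 The SPDE model and its solution

We consider (1.1) on $[0,T]$ with $X(0)=0$, Dirichlet boundary conditions and a cylindrical Brownian motion $W$ on $L^2(\Lambda)$. The values $\vartheta^0_-\neq\vartheta^0_+$ lie in $[\underline\vartheta,\overline\vartheta]\subset(0,\infty)$. The set $\Lambda^0_+$ is measurable and may depend on $\delta$.

Since $H^1_0(\Lambda)$ embeds compactly in $L^2(\Lambda)$, the operator $-\nabla\cdot\vartheta^0\nabla$ has an orthonormal eigenbasis $(e_k)\subset H_0^1(\Lambda)$ with eigenvalues $\lambda_k>0$. For $z\in H^1_0(\Lambda)$,

$$
\int_\Lambda\vartheta^0\,\nabla z\cdot\nabla e_k=\lambda_k\langle z,e_k\rangle,\qquad \int_\Lambda\vartheta^0|\nabla z|^2=\sum_k\lambda_k\langle z,e_k\rangle^2. \tag{2.1}
$$

The solution is the stochastic convolution, which in this basis reads

$$
\langle X(t),z\rangle=\sum_k\langle z,e_k\rangle u_k(t),\qquad z\in L^2(\Lambda).
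$$

Here $du_k=-\lambda_ku_k\,dt+d\langle W,e_k\rangle$ and $u_k(0)=0$. The $u_k$ are independent centered Ornstein–Uhlenbeck processes, with

$$
\mathbb E[u_k(s)u_k(t)]=\frac{e^{-\lambda_k|t-s|}-e^{-\lambda_k(t+s)}}{2\lambda_k}. \tag{2.2}
$$

### 2.2 Local measurements

Divide $[0,1]^d$ into closed cubes $\mathrm{Sq}(\alpha)$, $\alpha\in[n]^d$, of side $\delta$, with centers $x_\alpha$ and interiors $\mathrm{Sq}(\alpha)^\circ$ in $\mathbb R^d$. We call them tiles, and write $\mathcal P$ for the family of all unions of tiles.

Fix $K\in H^2(\mathbb R^d)$ with support in $[-1/2,1/2]^d$ and $\|K\|=1$. The functions $K_\alpha=\delta^{-d/2}K((\cdot-x_\alpha)/\delta)$ are orthonormal and belong to $H_0^1(\Lambda)$. We observe

$$
X_\alpha(t)=\langle X(t),K_\alpha\rangle,\qquad X^\Delta_\alpha(t)=\langle X(t),\Delta K_\alpha\rangle,\qquad t\in[0,T],\ \alpha\in[n]^d.
$$

The kernel enters our bounds only through

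$$
m:=\|\nabla K_\alpha\|^2=\delta^{-2}\|\nabla K\|^2\ge\delta^{-2},
$$

where the last step is Poincaré's inequality on the unit cube.

## 3 Estimation strategy and main results

Let $\Lambda^\updownarrow_+$ be the union of the tiles whose interiors meet $\Lambda^0_+$, and let $\Lambda^\updownarrow_-$ be the union of the other tiles. Put $\vartheta^0_\alpha=\vartheta^0_\pm$ if $\mathrm{Sq}(\alpha)\subset\Lambda^\updownarrow_\pm$. We call $\alpha$ *pure* if $\vartheta^0=\vartheta^0_\alpha$ almost everywhere on $\mathrm{Sq}(\alpha)$, and *cut* otherwise.

An open cube that avoids $\partial\Lambda^0_+$ is connected, so it lies in $\Lambda^0_+$ or in $\Lambda^0_-$. The set $\mathcal C$ of cut indices therefore satisfies

$$
\mathcal C\subset\mathcal B:=\{\alpha:\mathrm{Sq}(\alpha)^\circ\cap\partial\Lambda^0_+\ne\varnothing\}.
$$

The modified local log-likelihood of a value $\vartheta\in\mathbb R$ is

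$$
\ell_\alpha(\vartheta)=\vartheta J_\alpha-\tfrac12\vartheta^2I_\alpha,\qquad J_\alpha=\int_0^TX^\Delta_\alpha\,dX_\alpha,\qquad I_\alpha=\int_0^TX_\alpha^\Delta(t)^2\,dt.
$$

Let $B_\alpha=\langle W,K_\alpha\rangle$, a standard Brownian motion, and $M_\alpha=\int_0^TX^\Delta_\alpha\,dB_\alpha$. The next result shows that $J_\alpha$ is well defined. It is all we need to know about cut tiles.

**Proposition 3.1.** *Every $X_\alpha$ is a semimartingale, and*

$$
\mathbb E[M_\alpha^2]=\mathbb E[I_\alpha]\lesssim m,\qquad \mathbb E|J_\alpha|\lesssim m.
$$

*If $\alpha$ is pure, then $J_\alpha=\vartheta^0_\alpha I_\alpha+M_\alpha$.*

*Proof.* Put $c_k=\langle K_\alpha,e_k\rangle$ and $b_\alpha=-\sum_k\lambda_kc_ku_k$. By (2.1) and (2.2), this series converges in $L^2(\mathbb P\otimes dt)$, and

$$
\mathbb E[b_\alpha(t)^2]\le\tfrac12\sum_k\lambda_kc_k^2\le\tfrac12\overline\vartheta m.
$$

Summing the equations for the $u_k$ with weights $c_k$ gives $dX_\alpha=b_\alpha\,dt+dB_\alpha$.

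Next, $\langle\Delta K_\alpha,e_k\rangle=-\langle\nabla K_\alpha,\nabla e_k\rangle$, and the vector fields $(\vartheta^0/\lambda_k)^{1/2}\nabla e_k$ are orthonormal by (2.1). Bessel's inequality, applied to $(\vartheta^0)^{-1/2}\nabla K_\alpha$, yields

$$
\mathbb E[X^\Delta_\alpha(t)^2]\le\sum_k\frac{\langle\nabla K_\alpha,\nabla e_k\rangle^2}{2\lambda_k}\le\frac m{2\underline\vartheta}.
$$

Since $J_\alpha=\int_0^TX^\Delta_\alpha b_\alpha\,dt+M_\alpha$ and $m\ge1$, the moment bounds follow from the Itô isometry and Cauchy–Schwarz. If $\alpha$ is pure, (2.1) gives $\lambda_kc_k=-\vartheta^0_\alpha\langle\Delta K_\alpha,e_k\rangle$. Hence $b_\alpha=\vartheta^0_\alpha X^\Delta_\alpha$, which proves the last claim. ∎

### 3.1 Convergence rates in terms of boundary complexity

We work with the same prior information as [12].

**Assumption 3.2.** We are given a family $\mathcal A_+\subset\mathcal P$ containing $\Lambda^\updownarrow_+$, and compact sets $\Theta_\pm\subset[\underline\vartheta,\overline\vartheta]$ with $\vartheta^0_\pm\in\Theta_\pm$ and $\operatorname{dist}(\Theta_-,\Theta_+)\ge\underline\eta>0$.

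A triple $(\vartheta_-,\vartheta_+,\Lambda_+)$ assigns the value $\vartheta_+$ to the tiles in $\Lambda_+$ and $\vartheta_-$ to the others. The estimator $(\widehat\vartheta_-,\widehat\vartheta_+,\widehat\Lambda_+)$ is any measurable maximizer over $\Theta_-\times\Theta_+\times\mathcal A_+$ of the contrast

$$
\sum_{\mathrm{Sq}(\alpha)\subset\Lambda_+}\ell_\alpha(\vartheta_+)+\sum_{\mathrm{Sq}(\alpha)\not\subset\Lambda_+}\ell_\alpha(\vartheta_-). \tag{3.1}
$$

When $I_\alpha>0$, let $y_\alpha=J_\alpha/I_\alpha$ be the one-window estimator of [1]. Then

$$
\ell_\alpha(\vartheta)=\ell_\alpha(y_\alpha)-\tfrac12I_\alpha(\vartheta-y_\alpha)^2. \tag{3.2}
$$

Set $\varepsilon=\underline\eta/6$ and $r=Tm/(8\overline\vartheta)$, and define the event

$$
G=\big\{I_\alpha\ge r\ \text{ and }\ |y_\alpha-\vartheta^0_\alpha|\le\varepsilon\ \text{ for every pure }\alpha\big\}.
$$

**Lemma 3.3.** *There is $a>0$ such that $\mathbb P(G^c)\lesssim e^{-a/\delta^2}$.*

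*Proof.* Fix a pure $\alpha$ and write $\vartheta=\vartheta^0_\alpha$. By the preceding proof and (2.1), $\vartheta X^\Delta_\alpha=-\sum_k\lambda_kc_ku_k$, where $\sum_kc_k^2=1$ and $\sum_k\lambda_kc_k^2=\vartheta m$. This centered Gaussian process has covariance

$$
q(s,t)=\sum_kc_k^2\,\frac{\lambda_k}2\big(e^{-\lambda_k|t-s|}-e^{-\lambda_k(t+s)}\big).
$$

Since $q\ge0$ and $\int_0^Tq(s,t)\,ds\le\sum_kc_k^2=1$, Schur's test shows that the eigenvalues $\mu_j$ of the covariance operator on $L^2([0,T])$ lie in $[0,1]$. Their sum is

$$
\sum_j\mu_j=\int_0^Tq(t,t)\,dt=\frac{T\vartheta m}2-\sum_kc_k^2\,\frac{1-e^{-2\lambda_kT}}4\ \ge\ 4\vartheta^2r-\frac14. \tag{3.3}
$$

Expanding the process in the corresponding eigenfunctions gives $\vartheta^2I_\alpha=\sum_j\mu_j\xi_j^2$ with independent standard normal $\xi_j$. By Markov's inequality and the bound $1+2\mu\ge e^\mu$ on $[0,1]$,

$$
\mathbb P(I_\alpha<r)\le e^{\vartheta^2r}\,\mathbb E\big[e^{-\vartheta^2I_\alpha}\big]=e^{\vartheta^2r}\prod_j(1+2\mu_j)^{-1/2}\le e^{\vartheta^2r-\frac12\sum_j\mu_j}\le2e^{-\vartheta^2r}.
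$$

By Proposition 3.1, $y_\alpha-\vartheta=M_\alpha/I_\alpha$. So if $I_\alpha\ge r$ and $|y_\alpha-\vartheta|>\varepsilon$, one of the two variables $\exp(\pm\varepsilon M_\alpha-\varepsilon^2I_\alpha/2)$ exceeds $e^{\varepsilon^2r/2}$. Both are stochastic exponentials and have mean at most one. Markov's inequality and a union bound over the tiles give

$$
\mathbb P(G^c)\le2\delta^{-d}\big(e^{-\underline\vartheta^2r}+e^{-\varepsilon^2r/2}\big). \tag{3.4}
$$

The claim follows because $r\ge T\delta^{-2}/(8\overline\vartheta)$. ∎

The exchange step is deterministic. Let $\mathcal W$ be the set of *mislabelled* pure indices, that is, those whose tile is contained in exactly one of $\widehat\Lambda_+$ and $\Lambda^\updownarrow_+$. Put

$$
R_\alpha=\overline\vartheta|J_\alpha|+\tfrac12\overline\vartheta^2I_\alpha.
$$

This bounds the oscillation of $\ell_\alpha$ on $[0,\overline\vartheta]$, and $\mathbb E[R_\alpha]\lesssim r$ by Proposition 3.1.

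**Lemma 3.4.** *On $G$,*

$$
8\varepsilon^2\sum_{\alpha\in\mathcal W}I_\alpha\le\sum_{\alpha\in\mathcal C}R_\alpha.
$$

*Proof.* For each sign, set

$$
t_\pm=\begin{cases}\widehat\vartheta_\pm,&\text{if }|\widehat\vartheta_\pm-\vartheta^0_\pm|\le2\varepsilon,\\ \vartheta^0_\pm,&\text{otherwise.}\end{cases}
$$

Then $(t_-,t_+,\Lambda^\updownarrow_+)\in\Theta_-\times\Theta_+\times\mathcal A_+$. Replace the estimator by this triple and consider each term of (3.1), using (3.2) on the pure tiles.

- If $\alpha$ is pure and not in $\mathcal W$, its value either stays the same or moves from a distance greater than $\varepsilon$ from $y_\alpha$ to a distance at most $\varepsilon$. The term does not decrease.
- If $\alpha\in\mathcal W$, its old value lies in whichever of $\Theta_\pm$ does not contain $\vartheta^0_\alpha$. It is thus at least $\underline\eta-\varepsilon=5\varepsilon$ from $y_\alpha$, while the new value is within $3\varepsilon$ of $y_\alpha$. The term increases by at least $\frac12(25-9)\varepsilon^2I_\alpha=8\varepsilon^2I_\alpha$.
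- If $\alpha$ is cut, the term decreases by at most $R_\alpha$.

The total change is not positive, because the estimator is a maximizer. ∎

This yields the first main result.

**Theorem 3.5.** *Under Assumption 3.2,*

$$
\mathbb E\big[\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda^0_+)\big]\lesssim\delta^d|\mathcal C|+e^{-a/\delta^2}. \tag{3.5}
$$

*In particular, if $|\mathcal B|\le c\,\delta^{\beta-d}$ for some $\beta\in(0,d]$ and $c>0$, then*

$$
\mathbb E\big[\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda^0_+)\big]\le C\delta^\beta,
$$

*where $C$ depends only on $c,d,\underline\vartheta,\overline\vartheta,T$ and $\underline\eta$. If $\mathcal C=\varnothing$, then $\widehat\Lambda_+=\Lambda^\updownarrow_+$ on $G$, so that $\mathbb P(\widehat\Lambda_+\ne\Lambda^\updownarrow_+)\lesssim e^{-a/\delta^2}$.*

*Proof.* Up to a null set, $\widehat\Lambda_+\triangle\Lambda^0_+$ is covered by the cut tiles and the mislabelled tiles. On $G$ we have $I_\alpha\ge r$ for $\alpha\in\mathcal W$, so Lemma 3.4 gives

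$$
\boldsymbol\lambda(\widehat\Lambda_+\triangle\Lambda^0_+)\le\mathbf 1_{G^c}+\delta^d\sum_{\alpha\in\mathcal C}\Big(1+\frac{R_\alpha}{8\varepsilon^2r}\Big).
$$

Taking expectations and using Lemma 3.3 proves (3.5). The second claim follows from $\mathcal C\subset\mathcal B$ and $e^{-a/\delta^2}\lesssim\delta^d\le\delta^\beta$. If $\mathcal C=\varnothing$, Lemma 3.4 forces $\mathcal W=\varnothing$ on $G$. ∎

The case $\beta\le1$ is [12, Theorem 3.8]. Lemma 3.4 also improves the rate $\delta^{\beta/2}$ that [12, Corollary 3.11] gives for the diffusivities. We defer the proof to Section 6.

**Corollary 3.6.** *Under Assumption 3.2, let $|\mathcal B|\le c\,\delta^{\beta-d}$ with $\beta\in(0,1]$. For either sign, if $\liminf_{\delta\to0}\boldsymbol\lambda(\Lambda^0_\pm)>0$, then $\widehat\vartheta_\pm-\vartheta^0_\pm=O_{\mathbb P}(\delta^\beta)$.*

### 3.2 Perfect identification of tiling sets

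Theorem 3.5 already gives perfect identification when no tile is cut. The second main theorem of [12] concerns two other estimators, which we now treat.

Let $(\widetilde\vartheta_-,\widetilde\vartheta_+,\widetilde\Lambda_+)$ maximize (3.1) over $\mathbb R^2\times(\mathcal A_+\setminus\{\varnothing,[0,1]^d\})$. Without the constraints $\Theta_\pm$, the two labels may be interchanged. To fix them, one sets

$$
\widehat\Lambda^*_+=\begin{cases}\widetilde\Lambda_+,&\text{if }\boldsymbol\lambda(\widetilde\Lambda_+\cap\widehat\Lambda_+)\ge\boldsymbol\lambda(\widetilde\Lambda_+\setminus\widehat\Lambda_+),\\ \overline{[0,1]^d\setminus\widetilde\Lambda_+},&\text{otherwise.}\end{cases}
$$

Accordingly, $(\widehat\vartheta^*_-,\widehat\vartheta^*_+)$ equals $(\widetilde\vartheta_-,\widetilde\vartheta_+)$ in the first case and $(\widetilde\vartheta_+,\widetilde\vartheta_-)$ in the second.

**Theorem 3.7.** *Under Assumption 3.2, suppose that $\mathcal C=\varnothing$ and $v:=\min\{\boldsymbol\lambda(\Lambda^0_-),\boldsymbol\lambda(\Lambda^0_+)\}>0$. Outside an event of probability $\lesssim\delta^2/v$,*

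$$
\widetilde\Lambda_+\in\{\Lambda^\updownarrow_+,\Lambda^\updownarrow_-\}\qquad\text{and}\qquad\widehat\Lambda^*_+=\Lambda^\updownarrow_+.
$$

*In that case $\partial\widetilde\Lambda_+=\partial\Lambda^\updownarrow_+$, and if $\Lambda^\updownarrow_-\notin\mathcal A_+$, then $\widetilde\Lambda_+=\Lambda^\updownarrow_+$.*

In [12, Theorem 3.16], $\Lambda^0_+$ is a tiling set, understood as the relative interior of a union of tiles, and $v$ stays bounded away from zero. Then $\mathcal B=\varnothing$, $\Lambda^\updownarrow_+=\overline{\Lambda^0_+}$, $\Lambda^\updownarrow_-=\Lambda^0_-$ and $\partial\Lambda^\updownarrow_+=\partial\Lambda^0_+$. Theorem 3.7 therefore gives all assertions of that theorem. It needs no bound on $|\mathcal A_+|$, and $v/\delta^2\to\infty$ suffices.

*Proof.* By Proposition 3.1 and Markov's inequality, the event

$$
H=\Big\{\sum_\alpha M_\alpha^2<\varepsilon^2r^2vn^d\Big\}
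$$

satisfies $\mathbb P(H^c)\lesssim m/(r^2v)\lesssim\delta^2/v$. By Lemma 3.3, the same final bound holds for $\mathbb P(G^c)$. We work on $G\cap H$.

By (3.2), the estimator minimizes the cost $\sum_\alpha I_\alpha(\vartheta_\alpha-y_\alpha)^2$, where $\vartheta_\alpha$ is the value assigned to tile $\alpha$. The triple $(\vartheta^0_-,\vartheta^0_+,\Lambda^\updownarrow_+)$ is admissible, and its cost is

$$
\sum_\alpha M_\alpha^2/I_\alpha<\varepsilon^2rvn^d.
$$

Suppose both fitted values were at least $2\varepsilon$ from $\vartheta^0_+$. Then each of the at least $vn^d$ tiles in $\Lambda^\updownarrow_+$ would cost at least $r\varepsilon^2$, contradicting minimality. So some fitted value $t_+$ satisfies $|t_+-\vartheta^0_+|<2\varepsilon$. Likewise some fitted value $t_-$ satisfies $|t_--\vartheta^0_-|<2\varepsilon$.

Since $|\vartheta^0_+-\vartheta^0_-|\ge6\varepsilon$, we have $t_-\ne t_+$, so these are the two fitted values. Moreover,

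$$
|y_\alpha-t_\pm|<3\varepsilon<|y_\alpha-t_\mp|\qquad\text{whenever }\mathrm{Sq}(\alpha)\subset\Lambda^\updownarrow_\pm.
$$

The admissible triple $(t_-,t_+,\Lambda^\updownarrow_+)$ thus assigns to every tile the strictly nearer of the two values. The minimizer must do the same, and hence $\widetilde\Lambda_+\in\{\Lambda^\updownarrow_+,\Lambda^\updownarrow_-\}$. Finally, $\widehat\Lambda_+=\Lambda^\updownarrow_+$ on $G$ by Theorem 3.5, so $\widehat\Lambda^*_+=\Lambda^\updownarrow_+$ in both cases. ∎

The limit theorem [12, Theorem 3.17] follows in the same way as there, now for arbitrary candidate families. The proof is in Section 6.

**Corollary 3.8.** *Under Assumption 3.2, suppose that $\mathcal C=\varnothing$ for each $\delta$ and that $\boldsymbol\lambda(\Lambda^0_\pm)\to\nu_\pm\in(0,1)$. Then*

$$
\delta^{-(d/2+1)}(\widehat\vartheta^*_\pm-\vartheta^0_\pm)\xrightarrow{\ d\ }\mathcal N\Big(0,\frac{2\vartheta^0_\pm}{T\|\nabla K\|^2\nu_\pm}\Big).
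$$

*If $\Lambda^\updownarrow_-\notin\mathcal A_+$, the same holds for $\widetilde\vartheta_\pm$.*

## 4 Results for specific models

We revisit the two examples of [12, Section 4]. In both, the tiles are grouped into $n^{d-1}$ vertical columns.

### 4.1 Interfaces given by a graph

Let $\Lambda^0_+=\{(x,y)\in[0,1]^d:y>\tau^0(x)\}$, where $|\tau^0(x)-\tau^0(x')|\le L|x-x'|_\infty^\beta$ and $\beta\in(0,1]$. Let $\mathcal A_+$ consist of the sets formed by taking some number of top tiles in each column. This family contains $\Lambda^\updownarrow_+$.

The graph meets at most $L\delta^{\beta-1}+2$ open tiles per column, so $|\mathcal B|\le(L+2)\delta^{\beta-d}$. Theorem 3.5 gives the rate $\delta^\beta$.

### 4.2 Convex sets

Let $\Lambda^0_+$ be convex. Let $\mathcal A_+$ consist of the sets formed by taking a possibly empty run of consecutive tiles in each column. By convexity, this family contains $\Lambda^\updownarrow_+$.

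By [5, Corollary 2], the boundary of a convex subset of $[0,1]^d$ can be covered by at most $2dn^{d-1}$ tiles. Hence $|\mathcal B|\le2d\delta^{1-d}$, and Theorem 3.5 gives the rate $\delta$.

**Remark 4.1.** The columns are chosen independently, so these two families have $(n+1)^{n^{d-1}}$ and $(1+n(n+1)/2)^{n^{d-1}}$ members. They are counted as polynomial in [12, Section 4], and its Corollaries 4.4 and 4.9 rely on that count. Theorem 3.7 and Corollary 3.8 supply the identification and limit theorems needed there for families of any size.

## 5 Conclusion and outlook

Both main theorems of [12] follow from a one-tile estimate and a comparison with a single competitor. The union bound runs over the $\delta^{-d}$ tiles, each of which fails with probability $O(e^{-a/\delta^2})$. This is why the complexity of the candidate family plays no role.

The bound (3.4) is explicit in the jump height. When no tile is cut, it shows that $\widehat\Lambda_+$ still identifies the domain if $\underline\eta$ shrinks with $\delta$, provided $\underline\eta^2/(\delta^2\log\delta^{-1})\to\infty$. We do not address the question, raised in [12], of estimating the diffusivities at the optimal rate when tiles are cut.

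## 6 Remaining proofs

*Proof of Corollary 3.6.* We treat the plus sign; the other case is identical. Let $S$ index the tiles in $\widehat\Lambda_+$, and put $h=\widehat\vartheta_+-\vartheta^0_+$. Replacing $\widehat\vartheta_+$ by $\vartheta^0_+$ cannot increase the contrast. Hence $\frac12h^2\sum_SI_\alpha\le h\sum_S(J_\alpha-\vartheta^0_+I_\alpha)$, and so

$$
|h|\sum_{\alpha\in S}I_\alpha\le2\sum_{\alpha\in S}|J_\alpha-\vartheta^0_+I_\alpha|.
$$

A summand on the right equals $|M_\alpha|$ if $\alpha$ is pure and not in $\mathcal W$. It is at most $|M_\alpha|+\overline\vartheta I_\alpha$ if $\alpha\in\mathcal W$, and at most $2R_\alpha/\overline\vartheta$ if $\alpha$ is cut. On $G$, Lemma 3.4 therefore gives

$$
|h|\,rn^d\big(\boldsymbol\lambda(\widehat\Lambda_+)-\delta^d|\mathcal C|\big)\lesssim\sum_\alpha|M_\alpha|+\sum_{\alpha\in\mathcal C}R_\alpha.
$$

By Proposition 3.1, the right side has mean $\lesssim n^d\sqrt m+m|\mathcal C|\lesssim rn^d(\delta+c\delta^\beta)$. By Theorem 3.5, the bracket on the left equals $\boldsymbol\lambda(\Lambda^0_+)+o_{\mathbb P}(1)$. Since $\mathbb P(G)\to1$, it follows that $h=O_{\mathbb P}(\delta^\beta)$. ∎

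*Proof of Corollary 3.8.* Fix a sign, and let all sums over $\alpha$ run over the tiles in $\Lambda^\updownarrow_\pm$. By Theorem 3.7, with probability tending to one the estimator in question equals

$$
\frac{\sum_\alpha J_\alpha}{\sum_\alpha I_\alpha}=\vartheta^0_\pm+\frac{\sum_\alpha M_\alpha}{\sum_\alpha I_\alpha}.
$$

The expansion $(\vartheta^0_\pm)^2I_\alpha=\sum_j\mu_j\xi_j^2$, together with $\mu_j\le1$ and (3.3), gives $\mathbb E[I_\alpha]=Tm/(2\vartheta^0_\pm)+O(1)$ and $\operatorname{Var}(I_\alpha)\lesssim m$. By the triangle inequality in $L^2(\mathbb P)$,

$$
\delta^{d+2}\sum_\alpha I_\alpha\xrightarrow{\ \mathbb P\ }\sigma^2:=\frac{T\|\nabla K\|^2\nu_\pm}{2\vartheta^0_\pm}.
$$

The $B_\alpha$ are independent, so the left side is the quadratic variation at time $T$ of the continuous martingale with terminal value $\delta^{d/2+1}\sum_\alpha M_\alpha$. The martingale central limit theorem [7, Chapter 5] states that if continuous local martingales start at zero and their quadratic variations at $T$ converge in probability to a constant $\sigma^2$, then their values at $T$ converge in law to $\mathcal N(0,\sigma^2)$. Slutsky's lemma now gives the limit $\mathcal N(0,\sigma^{-2})$. ∎
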